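# Phase diagram of a three-state opinion model on Erdős–Rényi and scale-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-state opinion model of Ferri, Díaz-Guilera and Palassini on quenched sparse random graphs, without mean-field or annealed approximations. On Erdős–Rényi (ER) graphs of large finite mean degree, we prove that the transition is continuous above the mean-field tricritical temperature and discontinuous below it. Scale-free graphs behave differently. For degree exponent $2<\gamma<3$, polarization was expected to survive at all temperatures. We prove instead that any neutrality parameter $\alpha>0$ makes the transition temperature finite, because the hubs become neutral. We find its asymptotics as $\alpha\to0$, including the constant, and show that the transition is then discontinuous. The exponent changes at $\gamma=5/2$, an effect that the annealed approximation misses. Finally, for power laws with exponent up to a threshold $\gamma_*\in(3,4)$, the tricritical point disappears at large connectivity.

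## I. Introduction

Whether a population becomes polarized depends on its network of contacts and on the appeal of remaining neutral. Ferri, Díaz-Guilera and Palassini [1] studied this question in a special case of the Blume–Emery–Griffiths model [2]. A parameter $\alpha$ rewards agreement between neutral agents, and a temperature $T$ represents social agitation.

Their main equilibrium result is the mean-field phase diagram, in which continuous and discontinuous transitions meet at a tricritical point. On ER graphs they computed the continuous branch in the annealed approximation and left the tricritical point open. For degree distributions decaying more slowly than $k^{-3}$, they expected polarization at every temperature whenever $\alpha<1$. This is how the Ising and Potts models behave [3,4].

The model has since been studied on modular networks and on networks of networks, by simulations and mean-field methods [5]. Related three-state models on random graphs have been treated by annealed, replica and cavity calculations [6,7]. Published rigorous results on sparse graphs mainly concern the Ising model [8], or the Potts model on regular or annealed graphs (see [9]). A tricritical point has been established for the Blume–Capel model on $\mathbb Z^d$ [10].

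In this paper we prove the tricritical scenario of [1] on ER graphs of large mean degree, and we disprove the expectation for scale-free graphs. For $2<\gamma<3$, the phase boundary obeys

$$\alpha_c(T)^2=T\ln\left(2\cosh\frac1T-1\right)+(B+o(1))\,T^{-\frac{\gamma-2}{3-\gamma}},\qquad T\to\infty,\tag{1}$$

with an explicit constant $B$. The magnetization jumps across this part of the boundary.

We use several known ideas:

- interpolation for diluted systems [11];
- the deduction of a first-order transition from a gap in mean-field theory [12];
- decorrelation in ferromagnets through a small field [13];
- the passage from decorrelation to the cavity equation [14].

The additional ingredient is an error estimate fine enough to resolve the free energy of the hubs, which is a vanishing fraction of the total.

The paper is organized as follows. Section II defines the model. Section III reduces it to a two-variable maximization. Section IV treats scale-free graphs of fixed mean degree, and Section V treats large connectivities, including ER graphs. Section VI concludes. The Appendices contain the probabilistic proofs.

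## II. The Model

Agent $i=1,\dots,N$ holds the opinion $\sigma_i\in\{-1,0,1\}$, and

$$\mathcal H=-\sum_{\langle i,j\rangle}\left[\sigma_i\sigma_j+\alpha^2(1-\sigma_i^2)(1-\sigma_j^2)\right].$$

We use the Poissonian random graph [15]. Node $i$ has a weight $w_i>0$, and $W=\sum_iw_i$. The empirical law of the weights converges to a law $P$ on $(0,\infty)$ with finite mean $z$, and $W/N\to z$. The number of edges is Poisson with mean $W/2$. Each end of each edge independently lands on node $i$ with probability $w_i/W$.

The degree of $i$ is then asymptotically Poisson with mean $w_i$. Constant weights give the ER graph, and a power-law tail of $P$ gives the same tail for the degrees. We write $\mathbb E$ for disorder averages and $\langle\cdot\rangle$ for thermal averages. The symbol $\mathbb E_*$ indicates that $w$ has the size-biased law $wP(dw)/z$.

Let $X=\sum_iw_i\sigma_i/W$ be the weighted magnetization, and give a configuration the weight $e^{-\beta\mathcal H+hWX}$, where $\beta=1/T$. The order parameter is

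$$m_*=\lim_{h\downarrow0}\limsup_{N\to\infty}\mathbb E\langle X\rangle .$$

Erasing loops and repeated edges changes $\ln Z$ by $o(N)$ on average. By convexity in $h$, it does not affect $m_*$.

Appendix A shows that $m_*$ is nonincreasing in $\alpha$. The phase boundary and the jump across it are therefore well defined:

$$\alpha_c(T)=\inf\{\alpha\ge0:m_*=0\},\qquad \Delta m=\lim_{\alpha\uparrow\alpha_c}m_* .$$

The transition is discontinuous if $\Delta m>0$ and continuous if $\Delta m=0$. We also put $T_c(\alpha)=\sup\{T:m_*>0\}$.

## III. Mean-field reduction

### A. Effective couplings

Let $\zeta(\sigma)=2/3-\sigma^2$. The Boltzmann factor of an edge is exactly $c\,[1+V(\sigma,\sigma')]$, where $c=(4+4\cosh\beta+e^{\beta\alpha^2})/9$ and

$$V=J\sigma\sigma'+K\zeta\zeta'+\delta(\zeta+\zeta'),$$

$$J=\frac{\sinh\beta}{c},\qquad K=\frac{\cosh\beta+e^{\beta\alpha^2}-2}{c},\qquad \delta=\frac{e^{\beta\alpha^2}+1-2\cosh\beta}{3c}.$$

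The coefficient $\delta$ is a bias towards neutrality that a node receives from each of its edges. It vanishes at $\alpha=\alpha_0$, where

$$\alpha_0^2=T\ln\left(2\cosh\frac1T-1\right)=\beta+O(\beta^3).$$

As $\beta\to0$ with $\alpha\le1$,

$$J\sim\beta,\qquad K/J=\alpha^2+O(\beta),\qquad \delta\sim\beta(\alpha^2-\alpha_0^2)/3 .$$

The annealed approximation of [1] corresponds to $\delta=\beta\alpha^2/3$. It omits the reaction of a node's neighbors to the node itself, which is the origin of $\alpha_0$.

### B. Scaling limit

Consider a sequence of models $(P,\beta,\alpha)$ with $\beta\to0$ and $\alpha\le1$, together with a scale $s\to0$. The limits $N\to\infty$ and $h\downarrow0$ are taken first, for each member. Define the measure

$$\tilde\Lambda(du)=\frac{J}{zs^2}\,u^2\,P(sw\in du).$$

We speak of a *scaling sequence* if two conditions hold:

1. $\delta/s\to d$ and $K/J\to\kappa$ for some finite $d$ and $\kappa$.
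2. $\tilde\Lambda(du)/(1+u)$ converges weakly on $[0,\infty)$ to a finite measure $\Lambda(du)/(1+u)$ with no atom at zero.

Put

$$G(x,y)=\int\left[\ln\frac{e^{uy}+2\cosh ux}{3}-\frac{uy}3\right]\frac{\Lambda(du)}{u^2},\qquad \chi(y)=\int\frac{2\,\Lambda(du)}{e^{uy}+2},$$

$$\Psi(x,t)=G(x,y)-\frac{x^2+t^2}{2},\qquad y=d+\sqrt\kappa\,t .$$

The maximizers of $\Psi$ form a nonempty compact set (Appendix B). We call a maximizer

- *polarized* if $x\ne0$;
- *stable* if $x=0$, $y>0$ and $\chi(y)<1$;
- *marginal* if $x=0$, $y>0$ and $\chi(y)=1$.

**Proposition 1.** *Suppose that every maximizer is polarized or stable. Then every sufficiently late member of the scaling sequence satisfies either $m_*=0$ or*

$$x_--o(1)\le Jm_*/s\le x_++o(1).$$

*Here $x_->0$ and $x_+$ are the extreme values of $|x|$ over the polarized maximizers. The first alternative requires a stable maximizer, and the second requires a polarized one.*

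The proof is in Appendix B. The first alternative says that $m_*$ vanishes exactly, which does not follow from an approximation of the free energy alone.

### C. Order of the transition

For $y>0$,

$$G(x,y)-G(0,y)=\frac{\chi(y)}2x^2+\frac{x^4}{12}\int u^2\frac{e^{uy}-4}{(e^{uy}+2)^2}\,\Lambda(du)+O(x^6).\tag{2}$$

A maximizer with $x=0$ and $y>0$ thus has $\chi\le1$. It cannot be marginal if the quartic coefficient is positive. For power laws, that coefficient is governed by

$$R(\gamma)=\int_0^\infty v^{4-\gamma}\frac{e^v-4}{(e^v+2)^2}\,dv .$$

**Lemma 1.** *$R$ has a unique zero $\gamma_*$ in $(2,5)$, and $3<\gamma_*<4$. Let $\Lambda\propto u^{2-\gamma}du$ on $(u_0,\infty)$, with either $u_0>0$ and $2<\gamma\le\gamma_*$, or $u_0=0$ and $2<\gamma<3$. Then the quartic coefficient in (2) is positive for all $y>0$.*

*Proof.* The integrand has the sign of $v-\ln4$. Hence $(\ln4)^{\gamma-4}R(\gamma)$ is strictly decreasing.

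With $p(v)=1/(e^v+2)$ we have $(e^v-4)p^2=-2p-3p'$. Integration gives $R(4)=1-\ln3<0$. Using $\ln(1+v)\le v/\sqrt{1+v}$, it also gives

$$R(3)=\frac32\ln3-\int_0^2\frac{\ln(1+v)}v\,dv\ \ge\ \frac32\ln3-2(\sqrt3-1)>0 .$$

The quartic coefficient is a positive multiple of the integral defining $R$, restricted to $v>u_0y$. If $u_0y\ge\ln4$, the integrand is positive. Otherwise the restriction removes only a negative part. ∎

## IV. Scale-free graphs

In this section $P$ is fixed, and its mean need not be large.

### A. Finite transition temperature

**Theorem 1.** *For every $P$ with finite mean, $\alpha_c(T)\to0$ as $T\to\infty$. Thus $T_c(\alpha)<\infty$ for every $\alpha>0$. If moreover $\mathbb Ew^{3/2}<\infty$ and $\mathbb Ew^2=\infty$, then $T\alpha_c(T)^2\to1$.*

*Proof.* Fix $\alpha\in(0,1]$ and take $s=\beta$, so that $d=\alpha^2/3$. By dominated convergence,

$$\int\frac{\tilde\Lambda(du)}{1+u}=\frac Jz\,\mathbb E\frac{w^2}{1+sw}\to0 .\tag{3}$$

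Hence $\Lambda=0$. The only maximizer is $(0,0)$, and it is stable. Proposition 1 gives $m_*=0$ for large $T$.

If $\mathbb Ew^{3/2}<\infty$, then (3) also holds for $s=\beta^2$, because $\beta w^2/(1+\beta^2w)\le w^{3/2}$. The choice $\alpha^2=(1+\epsilon)\beta$ gives $d=\epsilon/3>0$, so again $m_*=0$ for large $T$. Appendix C shows that $m_*>0$ for $\alpha^2=(1-\epsilon)\beta$ and large $T$ when $\mathbb Ew^2=\infty$. ∎

### B. Phase boundary

Suppose that $P(w>u)\sim Au^{1-\gamma}$ with $2<\gamma<3$, and define

$$\Phi(\xi)=\int_0^\infty\ln\frac{e^u+2\cosh u\xi}{e^u+2}\,\frac{du}{u^\gamma},\qquad c_\gamma=\max_{\xi>0}\frac{2\Phi(\xi)}{\xi^2}.$$

We have $\Phi(\xi)=O(\xi^{\gamma-1})$ at infinity, and $\Phi''''(0)>0$ by Lemma 1. Therefore $c_\gamma>\Phi''(0)$, and the maximum is attained on a compact subset of $(0,\infty)$. Let $\xi_-\le\xi_+$ be the extreme points of that subset.

**Theorem 2.** *Equation (1) holds with*

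$$B=3\left[\frac{(\gamma-1)A\,c_\gamma}{z}\right]^{1/(3-\gamma)} .$$

*For all large $T$ the transition is discontinuous, with*

$$\xi_--o(1)\le\frac{3\,\Delta m}{\alpha_c^2-\alpha_0^2}\le\xi_++o(1).$$

*Proof.* Choose $s^{3-\gamma}=(\gamma-1)A\beta/z$ and $\alpha^2=\alpha_0^2+3ds/\beta$ with $d>0$. Then $\delta/s\to d$ and $\kappa=0$.

The tails $(J/zs^2)P(sw>u)$ converge to $u^{1-\gamma}/(\gamma-1)$ and are bounded by $Cu^{1-\gamma}$. The bound gives tightness at zero and at infinity. We thus have a scaling sequence with $\Lambda=u^{2-\gamma}du$.

Maximizers have $t=0$, and by homogeneity

$$\Psi(d\xi,0)-\Psi(0,0)=d^{\gamma-1}\Phi(\xi)-\frac{d^2\xi^2}2,\qquad \chi(d)=d^{\gamma-3}\Phi''(0).$$

Put $d_c=c_\gamma^{1/(3-\gamma)}$. For $d<d_c$ all maximizers are polarized. For $d>d_c$ the only maximizer is $(0,0)$, and it is stable. Proposition 1 and monotonicity in $\alpha$ give

$$\alpha_c^2-\alpha_0^2\sim3d_cs/\beta,$$

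which is (1).

At $d=d_c$ the maximizer $(0,0)$ is still stable, since $\Phi''(0)<c_\gamma$. It coexists with polarized maximizers, for which $x_\pm=d_c\xi_\pm$. Choose $\alpha<\alpha_c$ so close to $\alpha_c$ that $\delta/s\to d_c$ and $m_*=\Delta m+o(s/J)$. Since $m_*>0$, the second alternative of Proposition 1 holds. This gives the bounds on $\Delta m$. ∎

Inverting these results, we find as $\alpha\to0$

$$T_c(\alpha)\sim\begin{cases}(B/\alpha^2)^{(3-\gamma)/(\gamma-2)},&2<\gamma<5/2,\\ (1+B)/\alpha^2,&\gamma=5/2,\\ 1/\alpha^2,&5/2<\gamma\le3,\end{cases}$$

where $\gamma=3$ is covered by Theorem 1. The annealed value of $\delta$ would produce only the second term of (1). It therefore gives the wrong exponent for $5/2<\gamma<3$.

Socially, a hub with $k$ undecided contacts has weight $(2+e^{\beta\alpha^2})^k$ when neutral and $(1+2\cosh\beta)^k$ when polarized. For $\alpha>\alpha_0$, the best-connected agents are thus the most firmly neutral, and they cease to transmit polarization.

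## V. Large connectivity and Erdős–Rényi graphs

Now let $w=z\omega$, where $\omega$ has a fixed law of mean one. Put $T=z\theta$ and $b=1/\theta$. The annealed equations of [1] are the stationarity conditions of

$$F(x,y)-\frac{y^2}{2\alpha^2},\qquad F(x,y)=b\,\mathbb E\ln(e^{\omega y}+2\cosh\omega x)-\frac{x^2}2 .\tag{4}$$

Let $\alpha_{\rm MF}(\theta)$ be the infimum of the $\alpha>0$ for which (4) has a maximizer with $x=0$. Let $b_{tc}\in(3/2,2)$ solve $2\ln[2(b-1)]=3-b$. Then $\theta_{tc}=1/b_{tc}\approx0.5326$ is the tricritical temperature found in [1].

**Theorem 3.** *Fix $\theta>0$.*

*(a) $\alpha_c(z\theta)\to\alpha_{\rm MF}(\theta)$ as $z\to\infty$. The limit is positive if $\theta<\frac23\mathbb E\omega^2$.*

*(b) On ER graphs, for all sufficiently large $z$, the transition is discontinuous if $\theta<\theta_{tc}$ and continuous if $\theta_{tc}<\theta<2/3$.*

*(c) Let $\omega$ have a Pareto density proportional to $\omega^{-\gamma}$, with $2<\gamma\le\gamma_*$. Whenever $\alpha_{\rm MF}(\theta)>0$, the transition is discontinuous for all sufficiently large $z$. For $\gamma\le3$ this covers every $\theta$.*

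*Proof of (a).* Taking $s=1/z$ gives a scaling sequence with

$$d=b\alpha^2/3,\qquad \kappa=\alpha^2,\qquad \Lambda(du)=bu^2\Pr(\omega\in du).$$

Up to a constant, $\Psi$ equals (4). Every maximizer satisfies

$$y=b\alpha^2\,\mathbb E\frac{\omega e^{\omega y}}{e^{\omega y}+2\cosh\omega x}>0 .\tag{5}$$

First consider $\alpha=1$. For $x\ne0$ and $r=\sqrt{x^2+y^2}$, convexity of $v\mapsto\cosh\sqrt v$ gives

$$e^{\omega r}-e^{\omega y}>2(\cosh\omega r-\cosh\omega y)\ge2(\cosh\omega x-1).$$

So $(0,r)$ beats $(x,y)$, and all maximizers have $x=0$. Moreover, $\omega y\le e^{\omega y-1}$ and (5) give $\chi(y)\le2/e$. All maximizers are therefore stable. Hence $\alpha_{\rm MF}\le1$, and $\alpha_c\le1$ for large $z$.

Next let $(x_1,y_1)$ and $(x_2,y_2)$ be maximizers at $\alpha_1<\alpha_2$. Adding the two optimality inequalities gives $y_2\ge y_1$. Equality would make $(x_1,y_1)$ a maximizer at both values, contradicting (5).

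Both $\chi(y)$ and $F(x,y)-F(0,y)$, for $x\neq0$, decrease strictly in $y$. Thus $x_1=0$ implies $x_2=0$ and $\chi(y_2)<\chi(y_1)\le1$. All maximizers are consequently polarized below $\alpha_{\rm MF}$ and stable above it, and Proposition 1 gives the convergence.

Finally, $y\to0$ as $\alpha\to0$, so $\chi(y)\to\frac23b\,\mathbb E\omega^2$. If this exceeds one, $x=0$ cannot be optimal for small $\alpha$.

*Proof of (c).* Suppose that $\alpha_{\rm MF}>0$ and that no maximizer at $\alpha_{\rm MF}$ is marginal. Apply Proposition 1 just below $\alpha_c$, as in Theorem 2. This gives $\Delta m\ge\theta x_--o(1)>0$. For the stated Pareto laws, Lemma 1 excludes marginal maximizers.

*Proof of (b).* Here $\omega=1$. A marginal maximizer $(0,y_0)$ must satisfy

$$e^{y_0}=2(b-1),\qquad y_0=\alpha^2(b-1).\tag{6}$$

Put $\rho=\alpha^2(1-1/b)<1$. Along the curve $y=y_0-\rho x^2/[2(1-\rho)]$, the function (4) changes by $-g_4x^4+O(x^6)$, where

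$$g_4=\frac{3-b-2\ln[2(b-1)]}{24\,b\,(1-\rho)} .$$

This recovers the Landau criterion of [1]. For $b>b_{tc}$ we have $g_4<0$, so there is no marginal maximizer, and the argument for (c) applies. Continuity for $3/2<b<b_{tc}$ is proved in Appendix D. ∎

## VI. Conclusions

The tricritical scenario of [1] holds on ER graphs of large finite mean degree. On scale-free graphs with $2<\gamma<3$, an arbitrarily weak reward for neutrality makes the transition temperature finite. The transition is then discontinuous at small $\alpha$, where mean-field theory on homogeneous graphs gives a continuous one.

Other models respond to hubs differently. In the Potts model, strong heterogeneity softens a first-order transition [4], whereas here it creates one. In the Blume–Capel model [6], the bias towards the zero state does not grow with the degree, so hubs can overcome it. A crossover at $\gamma=5/2$ also occurs in epidemic spreading [16], where it is tied to the largest hub. Here it arises from the competition between the two terms of (1).

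Our results require either high temperature or large connectivity. We have not treated low temperatures at small $z$, and we have not proved that the order changes at a single point on an ER graph of finite $z$. Whether the tricritical point returns exactly at $\gamma_*$ also remains open.

## Appendix A: Correlation inequalities and the cavity equation

### 1. Monotonicity

Let $h\ge0$, and write $\sigma_i=\eta_iS_i$ with $\eta_i\in\{0,1\}$ and $S_i=\pm1$, as in the dilute representation of [17]. The marginal of $\eta$ is proportional to

$$Z_I(\eta)\;2^{\sum_i\eta_i}\;e^{\beta\alpha^2\sum_{\langle i,j\rangle}(1-\eta_i)(1-\eta_j)},$$

where $Z_I$ is the Ising partition function with couplings $\beta\eta_i\eta_j$ and fields $hw_i\eta_i$.

Extend $\eta$ to $[0,1]^N$. By Griffiths' inequalities, the mixed second derivatives of $\ln Z_I$ are nonnegative, and $\langle\sigma_i\mid\eta\rangle$ is nonnegative and increasing. The marginal is therefore log-supermodular. By the FKG inequality [18], increasing functions of $\eta$ are positively correlated. Hence

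$$\langle\sigma_i\rangle\ge0,\qquad \frac{\partial\langle\sigma_i\rangle}{\partial\alpha^2}=\beta\sum_{\langle j,l\rangle}{\rm Cov}\big(\langle\sigma_i\mid\eta\rangle,(1-\eta_j)(1-\eta_l)\big)\le0 .$$

For $\alpha\le1$, the law of $\sigma$ is itself log-supermodular in the order $-1<0<1$. Indeed, the adjacent mixed differences of the edge interaction are $1\pm\alpha^2\ge0$.

Let $f$ and $g$ be 1-Lipschitz in each spin and depend on the sets of spins $\mathcal A$ and $\mathcal B$. Applying FKG to $\sum_{\mathcal A}\sigma_i\pm f$ and $\sum_{\mathcal B}\sigma_j\pm g$ gives Newman's bound [19]:

$$|{\rm Cov}(f,g)|\le\sum_{i\in\mathcal A,\,j\in\mathcal B}{\rm Cov}(\sigma_i,\sigma_j).\tag{A1}$$

### 2. Cavity equation

Write a single-spin law as $\nu(\sigma)\propto e^{H\sigma+L\zeta(\sigma)}$. The means of $\sigma^2$, $\sigma$ and $\zeta$ are

$$n=\frac{2\cosh H}{e^L+2\cosh H},\qquad m=n\tanh H,\qquad q=\frac23-n .$$

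A neighbor with means $(m_j,q_j)$ multiplies the weight of $\sigma$ by

$$a_j(\sigma)=1+\delta q_j+Jm_j\sigma+(\delta+Kq_j)\zeta(\sigma)\ \propto\ e^{H_j\sigma+L_j\zeta(\sigma)} .$$

This defines $H_j$ and $L_j$.

Given a probability measure $\pi$ on single-spin laws, draw a size-biased $w$. Then draw a Poisson($w$) number of independent neighbors from $\pi$, and set

$$H=hw+\sum_jH_j,\qquad L=\sum_jL_j .\tag{A2}$$

Call the resulting measure $\mathcal T\pi$. For the finite graph, let $\pi_N$ give mass $w_i/W$ to the marginal $\nu_i$ of node $i$. Also let $Q=\sum_iw_i\zeta(\sigma_i)/W$.

**Lemma 2.** *Let $\alpha\le1$ and $h>0$. There are fields $h_N\in[h,2h]$ at which the thermal variances of $X$ and $Q$ tend to zero in probability. Along any subsequence where $h_N$ converges and $\pi_N$ converges in law, the limit $\pi$ almost surely has $m\ge0$ and satisfies $\mathcal T\pi=\pi$, with the limiting field.*

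*Proof.* Draw a node $I$ with probabilities $w_i/W$, independently of the graph. Primes refer to the graph with the edges at $I$ erased.

We have $\partial_h\langle X\rangle=W\,{\rm Var}X$ and $0\le\langle X\rangle\le1$. Hence some $h_N\in[h,2h]$ satisfies

$$\mathbb E[{\rm Var}X+{\rm Var}'X]\le\frac2{hW}.$$

By (A1), ${\rm Var}\,Q\le{\rm Var}X$.

Outside an event of vanishing probability, the neighbors $j_1,\dots,j_k$ of $I$ are a Poisson($w_I$) number of independent weighted draws. Given $I$, they are independent of the primed graph. Let $j_0$ be one more such draw. The primed covariance of any two of these spins has mean $\mathbb E\,{\rm Var}'X+o(1)\to0$. By (A1), their joint primed law is asymptotically a product.

Restoring the edges multiplies the weight by $\prod_{l=1}^k[1+V(\sigma_I,\sigma_{j_l})]$. This has two consequences. The marginal of $j_0$ changes by $o(1)$, so $\pi_N$ and $\pi_N'$ are asymptotically equal. The marginal of $I$ is given by (A2), up to $o(1)$, with inputs from $\pi_N'$.

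Since $w_I$ is independent of $\pi_N$ and asymptotically size-biased, for continuous $f$ and $\mathcal F$ we obtain

$$\mathbb E[\mathcal F(\pi_N)\pi_N(f)]=\mathbb E[\mathcal F(\pi_N)f(\nu_I)]=\mathbb E[\mathcal F(\pi_N)(\mathcal T\pi_N)(f)]+o(1).$$

Take $\mathcal F(\pi)=\pi(f)-(\mathcal T\pi)(f)$, and let $f$ range over a countable dense set. ∎

For a fixed point we write $\mu=\mathbb Em$ and $\bar q=\mathbb Eq$. We will use the Mecke formula [20]: if $Y$ is the sum of a Poisson($w$) number of i.i.d. terms $Y_j$, and $Y_0$ is an independent term, then

$$\mathbb E\sum_jf(Y_j,Y)=w\,\mathbb Ef(Y_0,Y+Y_0).$$

## Appendix B: Proof of Proposition 1

Constants $C$ are uniform along the scaling sequence, and all fields are at most $s^2$. Let $\tilde\Psi$ be $\Psi$ with $(\Lambda,d,\kappa)$ replaced by $(\tilde\Lambda,\delta/s,K/J)$.

Since $\Lambda$ has no atom at zero, for every $\epsilon>0$ there is an $r_0$ such that eventually

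$$\int\min(1/u,r)\,\tilde\Lambda(du)\le\epsilon r\qquad\text{for all }r\ge r_0 .\tag{B1}$$

The integrand of $G$ is at most $Cr\min(1/u,r)$, where $r=|x|+|y|$. Thus $\tilde\Psi\to\Psi$ locally uniformly, and these functions tend to $-\infty$ at infinity uniformly along the sequence.

The polarized maximizers are separated from $x=0$. Indeed, near a stable maximizer $\Psi$ is even and strictly concave in $x$.

### 1. A priori bound

Consider the branching tree with size-biased weights and Poisson($\tau w$) offspring, where $\tau\le1$. Allow external factors $e^{w(f_1\sigma+f_2\zeta)}$ with $|f_1|+|f_2|\le Cs$. Let $\varepsilon_\ell$ be the supremum of $|m|+|q|$ at the root over all inputs at depth $\ell$.

Directly from the definitions,

$$|m|+|q|\le C\min(1,|H|+|L|),\qquad |H_j|+|L_j|\le C\big[|\delta|+J(|m_j|+|q_j|)\big].$$

Put $D_\ell=J\,\mathbb E\varepsilon_\ell/s$. Jensen's inequality gives

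$$D_{\ell+1}\le C\frac Js\,\mathbb E_*\min\big(1,sw(C+D_\ell)\big)=C\int\min(1/u,\,C+D_\ell)\,\tilde\Lambda(du).$$

By (B1), this implies $D_{\ell+1}\le C'+D_\ell/2$. Therefore

$$\limsup_{\ell\to\infty}\mathbb E\varepsilon_\ell\le Cs/J .\tag{B2}$$

In particular, every fixed point has $\mathbb E(|m|+|q|)\le Cs/J$. Expanding $\ln a_j$, we obtain for every fixed point

$$\mathbb EH_j=J\mu+O(\beta s),\qquad \mathbb EL_j=\delta+K\bar q+O(\beta s),\qquad \mathbb E(H_j^2+L_j^2)=O(\beta s).\tag{B3}$$

### 2. Free energy

Normalize the partition function as $Z=3^{-N}\sum_\sigma e^{hWX}\prod_{\langle i,j\rangle}(1+V)$. Put

$$\mathcal N=Ws^2/J,\qquad \hat x=JX/s,\qquad \hat t=\sqrt{JK}\,Q/s .$$

*Upper bound.* For fixed $\sigma$, the Poisson average is

$$\mathbb E\prod_{\langle i,j\rangle}(1+V)=\exp\left[\mathcal N(\hat x^2+\hat t^2)/2+W\delta Q\right].$$

Restrict the sum to $(\hat x,\hat t)\in\mathcal S$, and split $\mathcal S$ into finitely many small cells. In each cell, replace the quadratic form by its tangent plane at a point $(x,t)$ of the cell. Extending the sum to all $\sigma$ then makes it factorize, with value $\exp[\mathcal N\tilde\Psi(x,t)+o(N)]$. The field contributes at most $e^{hW}\le e^{J\mathcal N}$. Letting the cells shrink gives

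$$\limsup_N\mathcal N^{-1}\ln\mathbb EZ[\mathcal S]\le\sup_{\mathcal S}\tilde\Psi+J .\tag{B4}$$

*Lower bound.* Since $Z$ increases with $h$, we may set $h=0$. Fix a maximizer $(x,t)$ of $\Psi$, and put $y=\delta/s+\sqrt{K/J}\,t$. Define $Z_\tau$ by multiplying the edge intensity by $\tau$ and inserting the factor $e^{(1-\tau)Ws(xX+yQ)}$. For independent weighted nodes $I,I'$,

$$\frac{d}{d\tau}\mathbb E\ln Z_\tau=\frac W2\,\mathbb E\ln\big(1+\langle V(\sigma_I,\sigma_{I'})\rangle\big)-Ws\,\mathbb E\langle xX+yQ\rangle .$$

Use $\ln(1+v)\ge v-v^2$ for $v\ge-1/2$, and complete the square in $(\hat x,\hat t)$. The derivative is at least

$$-\mathcal N\,\frac{x^2+t^2}2-\frac W2\,\mathbb E\big[\langle V(\sigma_I,\sigma_{I'})\rangle^2\big].$$

The depth-$\ell$ neighborhoods of $I$ and $I'$ converge to two independent copies of the tree above [15]. Conditioning on their boundary spins gives

$$|\langle V\rangle|\le C\big[|\delta|+J\varepsilon_\ell(I)\,\varepsilon_\ell(I')\big].$$

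Since $\varepsilon_\ell^2\le C\varepsilon_\ell$, Eq. (B2) yields $\limsup_N\mathbb E[\langle V\rangle^2]\le Cs^2$. Integrating from $\tau=0$, where the spins are independent, we find

$$\liminf_N\mathcal N^{-1}\mathbb E\ln Z\ge\tilde\Psi(x,t)-CJ .\tag{B5}$$

*Concentration.* One edge changes $\ln Z$ by a bounded amount. The Poisson Poincaré inequality [20] therefore bounds the disorder variance of $\ln Z$ by $CW$.

Together with (B4), (B5) and Markov's inequality, this shows that the Gibbs measure concentrates where $(\hat x,\hat t)$ is within $o(1)$ of the maximizers of $\Psi$. The thermal variances vanish by Lemma 2. Hence every limit $\pi$ in that lemma almost surely satisfies

$${\rm dist}\Big(\big(J\mu/s,\ \sqrt{JK}\,\bar q/s\big),\ \operatorname{argmax}\Psi\Big)=o(1),\tag{B6}$$

where the $o(1)$ does not depend on $h$ or $\pi$.

### 3. Exact vanishing

Suppose that the point in (B6) approaches a stable maximizer, with value $y>0$. Condition on $w=u/s$. By (B3), $(H,L)\to(0,uy)$ in probability, uniformly for bounded $u$. Also $n\le2e^{H-L}$, and

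$$\mathbb E[e^{H-L}\mid w]=\exp\big[hw+w\,\mathbb E(e^{H_1-L_1}-1)\big]=e^{-u(y-o(1))}.$$

It follows that

$$J\,\mathbb E_*[wn]=\int\mathbb E[n\mid w=u/s]\,\tilde\Lambda(du)\to\chi(y)<1 .$$

Now $m\le nH$ and $0\le H_j\le(1+C\beta)Jm_j$. Adding one neighbor changes $n$ by a factor $1+O(\beta)$. The Mecke formula therefore gives

$$\mu\le\big[h/J+(1+C\beta)\mu\big]\,J\,\mathbb E_*[wn].$$

Hence $\mu\le Ch/J$. The constant is uniform, because the stable maximizers form a compact set.

### 4. The dichotomy

Fix a sufficiently late member of the sequence. With probability tending to one, $\langle X\rangle$ at field $h_N$ is either at most $Ch/J$, or lies in $[x_--o(1),x_++o(1)]\,s/J$. Each case requires a maximizer of the corresponding type. This proves everything except the lower bound on $m_*$ when both types are present.

Suppose then that $m_*>0$, and take $h$ so small that $Ch/J<m_*$. Along a subsequence, the second case has probability bounded away from zero. By convexity,

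$$\langle X\rangle_{h_N}\le\frac{\ln Z(3h)-\ln Z(2h)}{hW}\le\langle X\rangle_{3h}.$$

The middle quantity has vanishing disorder variance. Therefore $\limsup_N\mathbb E\langle X\rangle_{3h}\ge(x_--o(1))s/J$. Letting $h\downarrow0$ completes the proof. ∎

## Appendix C: Polarization at infinite variance

Assume $\mathbb Ew^{3/2}<\infty$ and $\mathbb Ew^2=\infty$. Take $\alpha^2=(1-\epsilon)\beta$ and $s=\beta^2$. This is a scaling sequence with $d<0$ and $\kappa=0$, so (B2) gives $K\,\mathbb E|q|=o(|\delta|)$. For small $\beta$, every fixed point with $m\ge0$ thus satisfies

$$\mathbb E(e^{L_1-H_1}-1)=\mathbb E\frac{\delta+Kq_1-Jm_1}{a_1(1)}\le\frac\delta2+2K\,\mathbb E|q|\le0 .$$

Hence $\mathbb E[e^{L-H}\mid w]\le1$. Since $n\ge1/(1+e^{L-H})$, Jensen's inequality gives $\mathbb E[n\mid w]\ge1/2$.

From $\tanh H\ge H/(1+H)$ and the Mecke formula,

$$\mu\ge\frac{J\mu}2\,\mathbb E_*\frac{wn}{1+H}.$$

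For $h>0$ we have $\mu>0$, so we may divide by $\mu$. Moreover,

$$\mathbb E\left[\frac n{1+H}\,\Big|\,w\right]\ge\mathbb E[n-H\mid w]\ge\frac12-w(h+2J\mu).$$

Together these give

$$\mathbb E_*\big[w\,\mathbf 1\{4w(h+2J\mu)\le1\}\big]\le8/J .$$

Since $\mathbb E_*w=\infty$, the mean $\mu$ stays bounded away from zero as $h\downarrow0$. Lemma 2 gives $m_*>0$. ∎

## Appendix D: Continuous transition on Erdős–Rényi graphs

Fix $3/2<b<b_{tc}$, and let $\alpha_*<1$ and $y_0$ solve (6).

### 1. The maximizer is unique

Take $\alpha=\alpha_*$. Suppose that (4) has a stationary point with $x>0$, and put $v=x\coth x-1$. Stationarity gives

$$y=\alpha^2(b-1-v),\qquad e^y=2(b-1-v)\,\frac{\sinh x}x .$$

Thus $0<v<b-1<1$, and by (6)

$$\alpha^2v+\ln\frac{\sinh x}x+\ln\left(1-\frac v{b-1}\right)=0 .\tag{D1}$$

Since $x^2\ge3v$, we have $xv'=x^2-v-v^2\ge2v-v^2$. For $v\le1$ this gives

$$(\tfrac12+v)\,v'\ge v/x=[\ln(\sinh x/x)]' ,$$

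so $\ln(\sinh x/x)\le(v+v^2)/2$. The last term of (D1) is at most $-v/(b-1)-v^2/2$. The left side of (D1) is therefore at most

$$\frac{v\,(2y_0+b-3)}{2(b-1)}<0,$$

a contradiction.

At $x=0$, Eq. (5) has a unique solution because $b\alpha^2/4<1$. Hence $(0,y_0)$ is the only maximizer. It is marginal, so $\alpha_*=\alpha_{\rm MF}$ by the proof of Theorem 3(a).

### 2. Expansion of the cavity equation

Below, $o(1)$ refers to $z\to\infty$ and $\alpha\to\alpha_*$, uniformly for $0<h\le z^{-2}$. Consider a fixed point satisfying (B6). Then $\bar H=\mathbb EH$ is positive and $o(1)$, and $\mathbb EL=y_0+o(1)$.

Rosenthal's inequality gives, for a Poisson($z$) sum and any fixed $p\ge2$,

$$\Big\|\sum_jY_j-z\,\mathbb EY_1\Big\|_p\le C_p\sqrt z\,\|Y_1\|_p .\tag{D2}$$

Since $0\le H_j\le Cm_j/z$ and $m\le H$, it follows that $\|H-\bar H\|_p=o(\bar H)$. Similarly, $\|L-y_0\|_p=o(1)$.

Write $L_j=\ell(m_j,q_j)$. Then

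$$\ell(m,q)=\ell(0,q)+O(\beta^2m^2),\qquad \partial_q\ell(0,q)=\beta\alpha^2+O(\beta^2).$$

As $|\partial_Lq|\le1/4$, the recursion with $H\equiv0$ contracts in $L^1$, with ratio $b\alpha^2/4+o(1)<1$. It has a unique solution $(L^0,q^0,n^0)$ on the tree, whose law is continuous in $\alpha$. Realize the given fixed point as a stationary solution on the same tree [21], and put $U=L-L^0$ and $e=q-q^0$. Then

$$U=\sum_j\big[\beta\alpha^2e_j+O(\beta^2)(|e_j|+m_j^2)\big],\qquad |e|\le|U|/4+CH^2 .$$

By (D2) and the same contraction ratio,

$$\|e\|_p=O(\bar H^2),\qquad \|U-\mathbb EU\|_p=o(\bar H^2),\qquad \mathbb EU=b\alpha^2\,\mathbb Ee+o(\bar H^2).$$

In particular, $n^0\to1/b$ in every $L^p$.

All derivatives of $m$ and $q$ with respect to $(H,L)$ are bounded. Taylor's formula gives, with errors measured in $L^1$,

$$e=n^0(1-n^0)\,(U-H^2/2)+o(\bar H^2),$$

$$m=n^0H-n^0(1-n^0)UH+n^0\left(\frac16-\frac{n^0}2\right)H^3+o(\bar H^3).$$

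The first relation yields $\mathbb EU=-\rho\bar H^2/[2(1-\rho)]+o(\bar H^2)$. Substituting in the second gives

$$m=n^0H-\frac{4g_4}b\,\bar H^3+o(\bar H^3),\tag{D3}$$

with $g_4>0$ evaluated at $\alpha_*$.

Finally, put $a^0(q)=1+\delta q-(\delta+Kq)/3$. Then $H_j={\rm artanh}[Jm_j/a^0(q_j)]$, so in $L^1$

$$H=hz+\sum_j\frac{Jm_j}{a^0(q_j^0)}+o(\bar H^3).\tag{D4}$$

### 3. Continuity

On continuous functions on $[-1/3,2/3]$, define

$$(\mathcal L\phi)(q')=\frac{zJ}{a^0(q')}\,\mathbb E\Big[\phi(q'')\big(\tfrac23-q''\big)\Big],$$

where $q''$ is the value of $q$ at $H=0$ and $L=L^0+\ell(0,q')$.

If $\ln\phi$ is 1-Lipschitz, then $\ln\mathcal L\phi$ is $O(\beta)$-Lipschitz. Such functions with $\phi(0)=1$ form a compact convex set. Schauder's theorem therefore gives a positive eigenfunction $\phi=1+O(\beta)$. Its eigenvalue equals $\lambda=\lim_k\|\mathcal L^k1\|^{1/k}$, so it is unique. By compactness, $\lambda$ is continuous in $\alpha$.

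Multiply (D3) by $\phi(q^0)$, insert (D4), and average using the Mecke formula. This gives

$$(1-\lambda)\,\mathbb E[\phi(q^0)m]+\left(\frac{4g_4}b+o(1)\right)\bar H^3=hz\,\mathbb E[\phi(q^0)n^0].$$

Both $\mathbb E[\phi(q^0)m]$ and $\mu$ equal $(1/b+o(1))\bar H$. The right side is positive and tends to zero with $h$. Thus, for all large $z$ and all $\alpha$ in a fixed neighborhood of $\alpha_*$,

$$C^{-1}(\lambda-1)_+\le m_*^2\le C(\lambda-1)_+ .$$

By Theorem 3(a), $\alpha_c$ lies inside this neighborhood for large $z$. Above $\alpha_c$ we have $m_*=0$, hence $\lambda\le1$. Continuity of $\lambda$ now gives $m_*\to0$ as $\alpha\uparrow\alpha_c$. ∎
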